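\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\csch}{\operatorname{csch}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bn}{{\bf e}}

\title{\bf Lorentz-violating real scalar fields with distinct light cones at thermal equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the equation of state of $N$ interacting real scalar fields, each coupled to its own constant Lorentz-violating (LV) background tensor. The fields then have different light cones in general, and the violation cannot be removed by a change of coordinates. For quartic couplings of order $g^2$ and masses at most of order $gT$, we obtain the pressure through order $g^6\ln g$, with no expansion in the LV coefficients. This extends the first-order, single-field result of Aguirre, Flores-Hidalgo, Rana and Souza. We also show that the ideal-gas pressure decreases strictly towards the infrared along the two-loop flow of the background tensors, unless every pair of coupled fields shares a light cone. This holds for arbitrarily large anisotropies and tilts compatible with positive energy.
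\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

Lorentz symmetry requires every species of particle to have the same light cone. The standard-model extension \cite{SME} describes departures from this symmetry by constant background tensors, many of which are tightly constrained by experiment \cite{Tables}. For a real scalar field, the simplest such tensor is a correction $\kappa^{\mu\nu}$ to the kinetic term. A linear change of coordinates removes it from one species, so the observable violation lies in the differences between species \cite{KT,Altschul}.

The vacuum properties of these models have been studied in several settings. These include renormalization for small coefficients \cite{FA}, the exact treatment of a tensor common to all fields \cite{CS}, and the one-loop renormalization of two scalars with different tensors \cite{AA}. In the last case the tensors do not yet run. In other theories interactions are known to bring different light cones closer in the infrared \cite{CN,IRS,AD}, and finite anisotropies have recently been considered for Yukawa interactions \cite{Zeng}.

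At finite temperature, free LV systems are discussed in Refs.~\cite{CM,Cabral}. Aguirre, Flores-Hidalgo, Rana and Souza \cite{AFRS} computed the pressure, energy and entropy of one LV scalar field to first order in its quartic coupling. The Lorentz-invariant (LI) theory is known much better. With the quartic coupling written as $g^2$, its pressure has been computed to orders $g^4$ \cite{AZ}, $g^5$ \cite{PS,BN}, $g^6$ \cite{Gynther} and $g^8\ln g$ \cite{AKL}. As we recall below, these results carry over to any model with a single light cone. They do not apply when fields with different cones interact, and we know of no higher-order equation of state for that case.

Here we treat that case, for any number of fields and arbitrary tensors compatible with positive energy. The main result is the pressure through order $g^6\ln g$, eqs.~(\ref{P})--(\ref{P6}). We use the dimensional reduction of Braaten and Nieto \cite{BN} and, like Arnold and Zhai \cite{AZ}, evaluate the sum-integrals in position space. The new step is to evaluate them when the lines carry different tensors. The calculation also yields a monotonic function for the running of the light cones, eq.~(\ref{mono}). All statements are made within weak-coupling perturbation theory.

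Section \ref{spectrum} describes the spectrum and the light cones. Section \ref{free} treats the free fields and section \ref{int} the interacting theory. Section \ref{concl} contains our conclusions, and the appendices give the explicit calculations and a comparison with the LI results.

\section{Particle spectrum}
\label{spectrum}

Consider the lagrangian density
\begin{equation}
{\cal L}=\frac12\sum_{a=1}^N\left(\Delta_a^{\mu\nu}\partial_\mu\phi_a\partial_\nu\phi_a-m_a^2\phi_a^2\right)
-\frac18\sum_{a,b=1}^N\lambda_{ab}\,\phi_a^2\phi_b^2,
\qquad \Delta_a^{\mu\nu}=\eta^{\mu\nu}+\kappa_a^{\mu\nu},
\label{L}
\end{equation}
where $\lambda_{ab}$ is symmetric and the potential is bounded below. The symmetries $\phi_a\to-\phi_a$ prevent the fields from mixing. The fourth derivatives of the potential are
\begin{equation}
\Lambda_{ab}=\lambda_{ab}(1+2\delta_{ab}).
\end{equation}
The model of Ref.~\cite{AFRS} is the case $N=1$, $\Lambda_{11}=\lambda$.

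In the rest frame of the heat bath, write $v_a^j=\Delta_a^{0j}$ and $C_a^{ij}=-\Delta_a^{ij}$. The particle energies are
\begin{equation}
p_0=\frac{\sqrt{(v_a^jp_j)^2+\Delta_a^{00}(C_a^{ij}p_ip_j+m_a^2)}-v_a^jp_j}{\Delta_a^{00}}.
\end{equation}
Our only assumption on the tensors is the condition for a positive kinetic energy,
\begin{equation}
\Delta_a^{00}>0,\qquad C_a\ \hbox{positive definite}.
\label{adm}
\end{equation}
We rescale each field so that $|\det\Delta_a|=1$. This multiplies $\Delta_a$ and $m_a^2$ by $|\det\Delta_a|^{-1/4}$, and $\lambda_{ab}$ by $|\det\Delta_a\det\Delta_b|^{-1/4}$. From now on all parameters are the rescaled ones.

It is convenient to describe $\Delta_a$ by
\begin{equation}
z_a^2=\Delta_a^{00}+\bv_a^TC_a^{-1}\bv_a,\qquad
\bw_a=C_a^{-1}\bv_a,\qquad H_a=z_a^2C_a^{-1},\qquad
h_a(\bx)=\sqrt{\bx^TH_a\bx}.
\label{param}
\end{equation}
The normalization gives $z_a^2\det C_a=1$, and hence $\det H_a=z_a^8$. The Cauchy--Schwarz inequality and (\ref{adm}) give $|\bw_a\cdot\bx|<h_a(\bx)$ for $\bx\ne0$. The future light cone of $\phi_a$ is $t=h_a(\bx)-\bw_a\cdot\bx$, so $H_a$ measures its shape and $\bw_a$ its tilt. Together they determine $\Delta_a$. For an isotropic field of speed $c_a$ one has $\bw_a=0$, $H_a=c_a^{-2}$ and $z_a^4=c_a^{-3}$.

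We write $\bx=r\bn$ with $|\bn|=1$, and $\langle\cdots\rangle$ for the average over $\bn$. Inside such averages $h_a$ means $h_a(\bn)$. We shall need
\begin{equation}
f_a=\frac{z_a^2}{h_a},\qquad
\sigma_{ab}=\frac12\left[h_a+h_b-(\bw_a-\bw_b)\cdot\bn\right]>0 .
\label{fsigma}
\end{equation}
Note that $2\sigma_{ab}$ is the time taken to travel a unit distance as a signal of type $a$ and return as one of type $b$.

\section{Thermal behaviour of the free fields}
\label{free}

Set $t=-i\tau$, with $\tau$ of period $\beta=1/T$, and let $\overline\Delta_a$ be the euclidean kinetic tensor. In momentum space the kinetic term is
\begin{equation}
\Delta_a^{00}\omega^2-2i\omega\,\bv_a\cdot\bp+\bp^TC_a\bp
=z_a^2\omega^2+(\bp-i\omega\bw_a)^TC_a(\bp-i\omega\bw_a).
\label{square}
\end{equation}
Its real part stays positive under $\bp\to\bp+is\omega\bw_a$ for $0\le s\le1$, so the contour can be shifted to remove $\bw_a$. The shift respects momentum conservation. It can therefore be made in all loops of a graph whose lines carry the same tensor. After the rescaling $\bp\to C_a^{-1/2}\bp$, the only remaining change from the LI graph is the replacement of $T$ by
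\begin{equation}
T_a=z_aT .
\end{equation}
For a single light cone we thus have, to all orders,
\begin{equation}
P(T;\Delta_a)=P_{\rm LI}(T_a).
\label{onecone}
\end{equation}
This is the thermal form of the known coordinate redefinition \cite{KT,Altschul}, and is closely related to the identities for moving frames of Ref.~\cite{GM}. It is not available for graphs that contain two different cones.

\subsection{The free massless case}

By (\ref{onecone}), the pressure is $\frac{\pi^2}{90}\sum_aT_a^4$. For $N=1$, $z_1^4$ is the overall factor found in Ref.~\cite{AFRS}. The same shift gives the thermal propagator,
\begin{equation}
D_a(x)=TG_a(\bx)\sum_{n=-\infty}^\infty e^{-|\omega_n|h_a(\bx)+i\omega_n(\tau+i\bw_a\cdot\bx)},
\qquad G_a=\frac{z_a^2}{4\pi h_a(\bx)}=\frac{f_a}{4\pi r},
\label{D}
\end{equation}
where $\omega_n=2\pi nT$. Summing the geometric series, we find $D_a=D_a^0+W_a$, where the vacuum part is
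\begin{equation}
D_a^0=\frac{z_a^2}{4\pi^2Q_a},\qquad Q_a=(\tau+i\bw_a\cdot\bx)^2+h_a(\bx)^2 .
\label{D0}
\end{equation}
The quadratic form $Q_a$ has a positive definite real part. The remainder $W_a$ is smooth for $|\tau|\le\beta/2$, and has the expansion
\begin{equation}
W_a=t_a+T^4U_a(x)+{\cal O}(x^4),\qquad t_a=\frac{T_a^2}{12},\qquad
U_a=\frac{\pi^2z_a^2}{180}\left[3(\tau+i\bw_a\cdot\bx)^2-h_a(\bx)^2\right].
\label{W}
\end{equation}

\subsection{The free massive case}

Equation (\ref{onecone}) and the standard LI formula give
\begin{equation}
P=\sum_a\frac{m_a^2T_a^2}{2\pi^2}\sum_{n=1}^\infty\frac{K_2(nm_a/T_a)}{n^2}
=\sum_a\left[\frac{\pi^2T_a^4}{90}-\frac{m_a^2T_a^2}{24}+\frac{m_a^3T_a}{12\pi}+\dots\right].
\end{equation}
The cubic term, which is absent from the expansion in Ref.~\cite{AFRS}, comes from the static mode $n=0$. With mass $M_a$ this mode has the propagator $TG_a^M$, where
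\begin{equation}
G_a^M=G_a\,e^{-M_ah_a(\bx)/z_a},\qquad
T\,(G_a^M-G_a)\big|_{\bx\to0}=-\frac{T_aM_a}{4\pi}.
\label{GM}
\end{equation}

\section{Thermal behaviour of the interacting fields}
\label{int}

We keep the tensors fixed and count $\lambda_{ab}={\cal O}(g^2)$ and $m_a^2={\cal O}(g^2T^2)$. The renormalization scale $\mu$ is of order $T$. We assume that the screening masses
\begin{equation}
M_a^2=m_a^2+\frac12\sum_b\Lambda_{ab}t_b
\label{M}
\end{equation}
are positive and of order $g^2T^2$, so that the system is in its symmetric phase.

\subsection{Renormalization}

Dimensional regularization would require extending each tensor to extra dimensions. We stay in four dimensions and subtract in position space, in the manner of Refs.~\cite{EG,Speer}. The potential is normal ordered with respect to the $D^0_a$. At second order, Wick's theorem then produces products $F$ of two, three or four vacuum propagators. They are homogeneous of degree $-4-d$, with $d=0,2,4$.

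For a homogeneous function $Y$ of degree $-4$, define
\begin{equation}
\oint Y=4\pi\left\langle\int_{-\infty}^\infty d\tau\,Y(\tau,\bn)\right\rangle ,
\end{equation}
which equals the integral of $Y$ over the unit three-sphere. Let $u$ be a test function, and $u_j$ its Taylor term of degree $j$ at the origin. Subtracting $u_0+\dots+u_d$ in the region $r<1$ makes $Fu$ absolutely integrable. Hence, as $\ell\to0$,
\begin{equation}
\int_{r>\ell}d^4x\,Fu=\sum_{j<d}\frac{\ell^{j-d}}{d-j}\oint Fu_j-\ln\ell\oint Fu_d+{\rm const}+o(1).
\label{Pf}
\end{equation}
The finite part $\Pf\int Fu$ is defined by keeping the logarithm and the constant, and then setting
\begin{equation}
\ell=e^{-\gamma}/\mu ,
\end{equation}
where $\gamma$ is Euler's constant. If $F$ is made of the species $a$ and $b$, possibly equal, its renormalized form $[F]$ is
\begin{equation}
\int[F]\,u=\Pf\!\int Fu+\oint Fu_d\ln\frac{R_{ab}}r,\qquad
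R_{ab}=\frac{e^{1/2}}{4\pi}\,(D_a^0)^{-1/4}(D_b^0)^{-1/4}.
\label{scheme}
\end{equation}
The same Taylor subtraction shows that (\ref{scheme}) is the constant term at $\epsilon=0$ of $\int(R_{ab}/\ell)^\epsilon Fu$. The scheme therefore depends only on the tensors, and not on the frame of the bath. All subtractions are local and independent of $T$. They are the counterterms of $\lambda_{ab}$, $m_a^2$, $\Delta_a$ and the vacuum energy. For a single cone the scheme agrees with $\overline{\rm MS}$ to the order needed (appendix \ref{appB}). Finally,
\begin{equation}
\mu\frac{\partial}{\partial\mu}\int[F]\,u=\oint Fu_d .
\label{mudep}
\end{equation}

\subsection{The non-static modes}

We first reorder the potential with respect to the thermal propagators $D_a$. Each self-contraction contributes $t_a$, and the potential becomes
\begin{equation}
V_0+\frac12\sum_aM_a^2:\!\phi_a^2\!:+\frac18\sum_{a,b}\lambda_{ab}:\!\phi_a^2\phi_b^2\!:\,,\qquad
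V_0=\frac12\sum_am_a^2t_a+\frac18\sum_{a,b}\Lambda_{ab}t_at_b .
\end{equation}
Graphs with self-contractions no longer occur. Following Ref.~\cite{BN}, we integrate out the modes with $n\ne0$. At order $g^4$ all the graphs have two vertices. The terms in which every line is static belong to the three-dimensional theory and must be subtracted. This leaves the bubble, sunset and basketball integrals
\begin{gather}
J_a=\int\left([D_a^2]-T^2G_a^2\right),\qquad
S_{ab}=\int\left([D_aD_b^2]-T^3G_aG_b^2\right),\nonumber\\
B_{ab}=\int\left([D_a^2D_b^2]-T^4G_a^2G_b^2\right).
\label{JSB}
\end{gather}
The integrals run over all space and one period of $\tau$. The brackets mean that we expand $D=D^0+W$ and apply (\ref{scheme}) to each product of vacuum propagators. The static terms are defined by $\Pf$, with the same $\ell$. After the $\tau$ integration the integrands decay exponentially in $r$, so no infrared regulator is needed.

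The symmetry factors of the basketball and the sunset are $1/48$ and $1/6$. Summing over the species on their lines gives the contribution of these modes to the pressure,
\begin{equation}
P_{\rm h}=\frac{\pi^2}{90}\sum_aT_a^4-V_0+\frac14\sum_aM_a^4J_a+\frac1{16}\sum_{a,b}\lambda_{ab}\Lambda_{ab}B_{ab}+{\cal O}(g^6),
\label{Ph}
\end{equation}
and the correction to the static mass,
\begin{equation}
\delta M_a^2=-\frac12\sum_b\Lambda_{ab}\left(M_b^2J_b+\lambda_{ab}S_{ab}\right).
\label{dM}
\end{equation}

The integrals (\ref{JSB}) are evaluated in appendix \ref{appA}. The result involves two functions that do not depend on the model,
\begin{align}
{\cal S}(\alpha)&=\Pf\!\int_0^\infty\frac{dy}{y}\left[\coth\alpha y\,\coth y+\tfrac12\csch^2y-1\right],
\label{calS}\\
{\cal B}(\alpha,\alpha')&=\Pf\!\int_0^\infty\frac{dy}{y^2}\Big[\coth\alpha y\,\coth\alpha'y\,\coth y\nonumber\\
&\hspace{3cm}+\tfrac12\left(\coth\alpha y+\coth\alpha'y+\coth y\right)\csch^2y-1\Big].
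\label{calB}
\end{align}
Here $\Pf$ means that one integrates from $y_0$, discards the negative powers of $y_0$ and the logarithm $\ln y_0$, and lets $y_0\to0$. The coefficients of $1/y$ in the two integrands are
\begin{equation}
s(\alpha)=\frac{\alpha+\alpha^{-1}}3-\frac76,\qquad
b(\alpha,\alpha')=\frac{5\sum_{i<j}\alpha_i^2\alpha_j^2-\sum_i\alpha_i^4}{45\,\alpha\alpha'}
+\sum_i\frac{3-5\alpha_i^2-\alpha_i^4}{90\,\alpha_i},
\label{sb}
\end{equation}
with $(\alpha_1,\alpha_2,\alpha_3)=(\alpha,\alpha',1)$. For a given pair $a,b$, put $\alpha_a=h_a/\sigma_{ab}$, $\alpha_b=h_b/\sigma_{ab}$ and $L_{ab}=\ln[\mu e^\gamma/(2\pi T\sigma_{ab})]$. Then
\begin{align}
J_a&=\frac1{8\pi^2}\left(\ln\frac{\mu}{4\pi T_a}+\gamma\right),\label{J}\\
S_{ab}&=\frac{T^2}{16\pi^2}\Big\langle f_af_b^2\left[{\cal S}(\alpha_b)+s(\alpha_b)L_{ab}\right]\Big\rangle+t_aj_{bb}+2t_bj_{ab},\label{S}\\
B_{ab}&=\frac{T^4}{32\pi^2}\Big\langle f_a^2f_b^2\sigma_{ab}\left[{\cal B}(\alpha_a,\alpha_b)+b(\alpha_a,\alpha_b)L_{ab}\right]\Big\rangle\nonumber\\
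&\quad+t_a^2j_{bb}+t_b^2j_{aa}+4t_at_bj_{ab}+2T^4(k_{ab}+k_{ba}).\label{B}
\end{align}
The constants $j_{ab}$ and $k_{ab}$ come from the last term of (\ref{scheme}). They are the absolutely convergent, temperature-independent integrals
\begin{equation}
j_{ab}=\oint D_a^0D_b^0\ln\frac{R_{ab}}r,\qquad
k_{ab}=\oint U_aD_a^0(D_b^0)^2\ln\frac{R_{ab}}r .
\label{jk}
\end{equation}
In any other scheme only these constants change, apart from a possible finite redefinition of the masses.

\subsection{The static modes}

The static fields $\varphi_a$ have the action
\begin{equation}
\beta\int d^3\bx\left[\frac12\sum_a\Big(\nabla\varphi_a^TC_a\nabla\varphi_a+(M_a^2+\delta M_a^2):\!\varphi_a^2\!:\Big)
+\frac18\sum_{a,b}\lambda_{ab}:\!\varphi_a^2\varphi_b^2\!:\right],
\label{S3}
\end{equation}
with normal ordering relative to $TG_a$. The propagators and self-contractions are given by (\ref{GM}). A graph with $n$ quartic vertices is of order $T(g^2T)^nM^{3-n}\sim g^{3+n}T^4$.

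The coefficients of the effective action are power series in $g^2$. A factor $\ln g$ can thus arise only as $\ln(M/\mu)$, from an ultraviolet divergence of a static graph. The terms omitted from (\ref{S3}) can be estimated with $\varphi^2\sim gT^2$ and $\nabla\sim gT$. The ${\cal O}(g^4)$ correction to the quartic coupling enters at order $g^6$ through the one-vertex graph, which has no logarithm. Operators with an odd number of gradients are forbidden by the symmetry $x^\mu\to-x^\mu$. All other corrections enter at order $g^7$ or higher.

The graphs with no vertex and with one vertex give
\begin{equation}
\sum_a\frac{T_a(M_a^2+\delta M_a^2)^{3/2}}{12\pi}-\frac1{128\pi^2}\sum_{a,b}\Lambda_{ab}T_aT_bM_aM_b ,
\label{soft01}
\end{equation}
up to terms of order $g^6$ without logarithms. A self-contraction inserted on a line shifts $M_a^2$ by $-\Sigma_a$, where
\begin{equation}
\Sigma_a=\frac1{8\pi}\sum_b\Lambda_{ab}T_bM_b .
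\label{Sigma}
\end{equation}
There are two graphs with two vertices. The chain gives $\sum_aT_a\Sigma_a^2/(32\pi M_a)$. The basketball gives $\frac1{16}\sum_{a,b}\lambda_{ab}\Lambda_{ab}\widetilde B_{ab}$, with
\begin{equation}
\widetilde B_{ab}=T^3\Pf\!\int d^3\bx\,(G_a^MG_b^M)^2
=\frac{T^3}{64\pi^3}\left\langle f_a^2f_b^2\,\Omega_{ab}\left(\ln\frac{\Omega_{ab}}{\mu}-1\right)\right\rangle ,
\label{Bs}
\end{equation}
where $\Omega_{ab}=2(M_ah_a/z_a+M_bh_b/z_b)$. We used $\Pf\int dr\,r^{-2}e^{-\Omega r}=\Omega[\ln(\Omega\ell)+\gamma-1]$. The logarithmic part of this graph is
\begin{equation}
\frac{T^2}{256\pi^3}\sum_{a,b}\lambda_{ab}\Lambda_{ab}T_aM_a\langle f_af_b^2\rangle\ln\frac M\mu .
\label{blog}
\end{equation}

There are four graphs with three vertices. Two are products of one-loop integrals and contain no logarithm. The third is the basketball with a self-contraction inserted on one line. Its logarithm follows from (\ref{blog}) by the shift $M_a\to M_a-\Sigma_a/(2M_a)$. The fourth is the triangle of three bubbles,
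\begin{equation}
-\frac{T^4}{48}\int\frac{d^3\bp}{(2\pi)^3}\Big[\tr(\Lambda\Pi)^3+4\sum_{a\ne b}\lambda_{ab}^3\Pi_{ab}^3\Big],\qquad
\Pi_{ab}(\bp)=\int d^3\bx\,e^{i\bp\cdot\bx}G_a^MG_b^M ,
\label{tri}
\end{equation}
where $\Pi={\rm diag}(\Pi_{11},\dots,\Pi_{NN})$. The first term collects the bubbles with equal species. In the second, each unordered pair $a\ne b$ contributes $2^3\lambda_{ab}^3\Pi_{ab}^3$.

The triangle has no subdivergences. For $|\bp|\gg M$ we can drop the masses. Since $f_af_b$ is even, the radial integral in $\Pi_{ab}$ then gives $\pi\delta(\bp\cdot\bn)$, so that
\begin{equation}
\Pi_{ab}(\bp)\simeq\frac{{\cal F}_{ab}(\bp/|\bp|)}{8|\bp|},\qquad
{\cal F}_{ab}(\bn')=\int_{\bn\perp\bn'}\frac{d\theta}{2\pi}\,f_a(\bn)f_b(\bn).
\label{Funk}
\end{equation}
The last integral is the average over a great circle. The remaining integration over $M\ll|\bp|\ll\mu$ produces a factor $\ln(\mu/M)/(1024\pi^2)$ times an angular average.

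\subsection{The equation of state}

Adding (\ref{Ph}) to the static contributions, and using $\ln(M/\mu)=\ln g+{\cal O}(1)$ in the terms of order $g^6$, we obtain
\begin{equation}
P=P_0+P_2+P_3+P_4+P_5+P_6'\ln g+{\cal O}(g^6T^4),
\label{P}
\end{equation}
up to a temperature-independent constant. The terms are
\begin{align}
P_0&=\frac{\pi^2}{90}\sum_aT_a^4,\qquad
P_2=-\frac12\sum_am_a^2t_a-\frac18\sum_{a,b}\Lambda_{ab}t_at_b,\qquad
P_3=\sum_a\frac{T_aM_a^3}{12\pi},\label{P023}\\
P_4&=\frac14\sum_aM_a^4J_a+\frac1{16}\sum_{a,b}\lambda_{ab}\Lambda_{ab}B_{ab}
-\frac1{128\pi^2}\sum_{a,b}\Lambda_{ab}T_aT_bM_aM_b,\label{P4}\\
P_5&=\sum_a\frac{T_a\left(\Sigma_a^2+4M_a^2\,\delta M_a^2\right)}{32\pi M_a}
+\frac1{16}\sum_{a,b}\lambda_{ab}\Lambda_{ab}\widetilde B_{ab},\label{P5}\\
P_6'&=\frac{T^4}{49152\pi^2}\Big\langle\tr(\Lambda{\cal F})^3+4\sum_{a\ne b}\lambda_{ab}^3{\cal F}_{ab}^3\Big\rangle
-\frac{T^2}{512\pi^3}\sum_{a,b}\lambda_{ab}\Lambda_{ab}\frac{T_a\Sigma_a}{M_a}\langle f_af_b^2\rangle ,\label{P6}
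\end{align}
where ${\cal F}={\rm diag}({\cal F}_{11},\dots,{\cal F}_{NN})$. Each term is exact in the coefficients $\kappa_a^{\mu\nu}$. The entropy density is $\partial P/\partial T$, and the energy density is $\varepsilon=T\,\partial P/\partial T-P$.

Through order $g^3$, the tensors enter only through the temperatures $T_a$. From order $g^4$ onwards, the pressure also depends on the relative shape and tilt of the cones.

Let us consider some particular cases. For isotropic fields, $f_a=c_a^{-1/2}$ and $2\sigma_{ab}=c_a^{-1}+c_b^{-1}$, and all angular averages are trivial. For nearly equal tensors, smoothness and the symmetry $B_{ab}=B_{ba}$ imply $B_{ab}=\frac12(B_{aa}+B_{bb})$ up to terms quadratic in $\Delta_a-\Delta_b$. The function $B_{aa}$ is given in closed form by (\ref{SBLI}) with $T\to T_a$. For equal tensors and $O(N)$-symmetric couplings we recover the results of Ref.~\cite{Gynther} (appendix \ref{appB}).

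For $N=1$, the term linear in $\lambda$ is
\begin{equation}
-\frac{\lambda T_1^4}{1152}\left(1-\frac{6m_1}{\pi T_1}+\dots\right).
\end{equation}
This agrees with Ref.~\cite{AFRS} when $m_1=0$ or $\kappa^{0j}=0$. In the general case, the factor $\tilde b=(1+b)^{-1/2}+(1-b)^{-1/2}$ of that paper should be replaced by $2(1-b^2)^{-1/2}$, where $b$ is the tilt parameter defined there.

\subsection{The massless case and the running of the light cones}

For $m_a=0$, dimensional analysis gives $\varepsilon-3P=-\mu\,\partial P/\partial\mu$ at fixed couplings and tensors. We apply (\ref{mudep}) to $J_a$ and $B_{ab}$. The products of two vacuum propagators give $\oint D_a^0D_b^0=I_{ab}/(8\pi^2)$, where $I_{ab}=\langle f_af_b/\sigma_{ab}\rangle$ and $I_{aa}=1$. The products of three give
\begin{equation}
\oint\left[U_aD_a^0(D_b^0)^2+U_bD_b^0(D_a^0)^2\right]=-\frac{z_a^4z_b^4}{11520\pi^2}\,{\cal E}_{ab},
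\label{Edef}
\end{equation}
which defines ${\cal E}_{ab}$. Therefore
\begin{equation}
\mu\frac{\partial B_{ab}}{\partial\mu}=\frac{t_a^2+t_b^2+4t_at_bI_{ab}}{8\pi^2}-\frac{T_a^4z_b^4}{5760\pi^2}\,{\cal E}_{ab},
\label{dB}
\end{equation}
and, at order $g^4$,
\begin{equation}
\varepsilon-3P=-\sum_a\frac{M_a^4}{32\pi^2}-\sum_{a,b}\frac{\lambda_{ab}\Lambda_{ab}}{64\pi^2}\left(t_a^2+2t_at_bI_{ab}\right)
+\frac{T^4}{92160\pi^2}\sum_{a\ne b}\lambda_{ab}^2z_a^4z_b^4\,{\cal E}_{ab}.
\label{anomaly}
\end{equation}
The first two terms are due to the running of the quartic couplings. The last one has no LI counterpart.

Its sign can be determined for all tensors obeying (\ref{adm}). For $0\le\xi\le1$, put $\bar\xi=1-\xi$, $\bw=\bw_a-\bw_b$, and
\begin{equation}
H_\xi=\xi H_a+\bar\xi H_b-\xi\bar\xi\,\bw\bw^T,\qquad
X=H_\xi^{-1}\frac{dH_\xi}{d\xi},\qquad \chi=\bw^TH_\xi^{-1}\bw .
\label{Hxi}
\end{equation}
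In appendix \ref{appC} we show that $H_\xi$ is positive definite and that
\begin{equation}
{\cal E}_{ab}=\int_0^1\frac{d\xi}{\sqrt{\det H_\xi}}
\left\{(4-14\,\xi\bar\xi)\,\chi+\xi\bar\xi\left[\tr X^2+\tfrac12(\tr X)^2\right]\right\}.
\label{E}
\end{equation}
Now $4-14\xi\bar\xi\ge\frac12$, and $X$ is similar to a real symmetric matrix. Hence ${\cal E}_{ab}\ge0$. Equality requires $\bw=0$ and $H_a=H_b$, that is, $\Delta_a=\Delta_b$.

The last term of (\ref{anomaly}) is due to the running of the tensors. The vacuum self-energy of $\phi_a$ is $-\frac12\sum_b\lambda_{ab}\Lambda_{ab}[D_a^0(D_b^0)^2]$. By (\ref{mudep}), the two-point function is independent of $\mu$, up to normalization, if
\begin{equation}
\frac{d\overline\Delta_a^{\rho\sigma}}{d\ln\mu}
=-\frac14\sum_b\lambda_{ab}\Lambda_{ab}\oint x^\rho x^\sigma D_a^0(D_b^0)^2+2\gamma_a\overline\Delta_a^{\rho\sigma}+{\cal O}(\lambda^3).
\label{flow}
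\end{equation}
The anomalous dimension $\gamma_a$ keeps the determinant equal to one. First-order perturbation theory gives $\delta P_0=\frac12T^4\sum_a\delta\overline\Delta_a^{\rho\sigma}\partial_\rho\partial_\sigma U_a$. The term in $\gamma_a$ drops out of this expression, because $W_a$ solves the free field equation. Using (\ref{Edef}), we conclude that
\begin{equation}
\frac{d}{d\ln\mu}\sum_az_a^4=\frac1{1024\pi^4}\sum_{a\ne b}\lambda_{ab}^2\,z_a^4z_b^4\,{\cal E}_{ab}+{\cal O}(\lambda^3).
\label{mono}
\end{equation}

Thus, along the two-loop flow, the ideal-gas pressure evaluated on the running tensors decreases towards the infrared. The decrease is strict unless $\Delta_a=\Delta_b$ for every pair with $\lambda_{ab}\ne0$. In particular, this flow has no fixed point or closed orbit on which two coupled fields have different cones. The statement holds in every frame in which (\ref{adm}) is satisfied. The use of $P/T^4$ to compare the ultraviolet with the infrared recalls the inequality conjectured for LI theories in Ref.~\cite{ACS}.

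As a check, take isotropic fields with $c_a^{-1}=\sigma(1+\delta)$ and $c_b^{-1}=\sigma(1-\delta)$. Equations (\ref{E}) and (\ref{sb}) give, respectively,
\begin{equation}
z_a^4z_b^4\,{\cal E}_{ab}=4\sigma^3\delta^2(5-\delta^2),\qquad
b(1+\delta,1-\delta)=\frac16+\frac{2\delta^4}{15(1-\delta^2)}.
\end{equation}
The vacuum calculation (\ref{dB}) and the thermal calculation (\ref{B}) then lead to the same value,
\begin{equation}
\mu\frac{\partial B_{ab}}{\partial\mu}=\frac{\sigma^3T^4}{960\pi^2}\left(5-5\delta^2+4\delta^4\right).
\end{equation}

\section{Concluding remarks}
\label{concl}

We have obtained the pressure of $N$ real scalar fields with independent LV tensors through order $g^6\ln g$, exactly in the tensors. For a single light cone the violation only rescales the temperature and the parameters, and the LI results apply. For distinct cones the thermal sums reduce to angular averages of the two functions (\ref{calS}) and (\ref{calB}).

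Distinct cones also produce a term of order $g^4T^4\ln T$ in the pressure. It contributes positively to $\varepsilon-3P$, and its coefficient vanishes only when the coupled fields share a cone. Equivalently, the ideal-gas pressure is a Lyapunov function for the two-loop running of the cones. This does not imply that the cones merge, since the couplings may decrease too quickly in the infrared.

We have not computed the non-logarithmic term of order $g^6$, which requires a four-loop sum-integral with up to three different cones. Models in which the fields mix, and models with fermions or gauge fields, also lie outside our calculation.

\appendix

\section{Explicit calculation of the two-vertex integrals}
\label{appA}

Let $\varrho=2\pi Tr$. Squaring (\ref{D}) with the help of $\sum_me^{-(|m|+|n-m|)x}=(|n|+\coth x)e^{-|n|x}$, we get
\begin{equation}
D_a^2=T^2G_a^2\sum_n\left(|n|+\coth\varrho h_a\right)e^{-|n|\varrho h_a-n\varrho\,\bw_a\cdot\bn}\,e^{i\omega_n\tau}.
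\label{D2}
\end{equation}
The $\tau$ integral pairs the mode $n$ of species $a$ with the mode $-n$ of species $b$. Their exponentials combine into $\exp[-2|n|\varrho\,\sigma_{ab}(\mp\bn)]$, where the upper sign applies for $n>0$. Every other factor is even in $\bn$. Under the angular average we may therefore use $\sigma_{ab}(\bn)$ for both signs of $n$. With $y=\varrho\,\sigma_{ab}$, this gives
\begin{align}
\int_0^\beta d\tau\,D_aD_b^2&\ \to\ T^2G_aG_b^2\sum_n\left(|n|+\coth\alpha_by\right)e^{-2|n|y},\\
\int_0^\beta d\tau\,D_a^2D_b^2&\ \to\ T^3G_a^2G_b^2\sum_n\left(|n|+\coth\alpha_ay\right)\left(|n|+\coth\alpha_by\right)e^{-2|n|y}.
\end{align}
The sums of $e^{-2|n|y}$ with weights $1$, $|n|$ and $n^2$ are $\coth y$, $\frac12\csch^2y$ and $\frac12\coth y\csch^2y$. Subtracting the static term subtracts $1$ from each result, and produces the brackets in (\ref{calS}) and (\ref{calB}). The measures are
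\begin{equation}
T^2\!\int d^3\bx\,G_aG_b^2=\frac{T^2}{16\pi^2}\Big\langle f_af_b^2\int\frac{dy}y\Big\rangle,\qquad
T^3\!\int d^3\bx\,G_a^2G_b^2=\frac{T^4}{32\pi^2}\Big\langle f_a^2f_b^2\sigma_{ab}\int\frac{dy}{y^2}\Big\rangle .
\end{equation}
The cutoff $r>\ell$ becomes $y>y_0=2\pi T\sigma_{ab}\ell$, and $-\ln y_0=L_{ab}$. Expanding the integrands with $\coth y=1/y+y/3-y^3/45+\dots$ gives (\ref{sb}). This establishes the angular averages in (\ref{S}) and (\ref{B}).

The last term of (\ref{scheme}) involves only the parts of degree $-4$. By (\ref{W}), these are
\begin{equation}
t_a(D_b^0)^2+2t_bD_a^0D_b^0
\end{equation}
for $D_aD_b^2$, and
\begin{equation}
t_a^2(D_b^0)^2+t_b^2(D_a^0)^2+4t_at_bD_a^0D_b^0+2T^4\left[U_aD_a^0(D_b^0)^2+U_bD_b^0(D_a^0)^2\right]
\end{equation}
for $D_a^2D_b^2$. They give the terms containing $j$ and $k$. The second expression also gives (\ref{dB}). The value of $\oint D_a^0D_b^0$ used there follows from the same pairing of modes, with the sum over $\omega_n$ replaced by an integral.

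For $J_a$ only the term $n=0$ of (\ref{D2}) is needed. Since $\int_{x_0}^\infty dx\,(\coth x-1)=-\ln2x_0+o(1)$,
\begin{equation}
J_a=-\frac1{8\pi^2}\left\langle\frac{z_a^4}{h_a^3}\ln(4\pi Th_a\ell)\right\rangle+j_{aa},\qquad
j_{aa}=\frac1{8\pi^2}\left\langle\frac{z_a^4}{h_a^3}\ln\frac{h_a}{z_a}\right\rangle .
\end{equation}
To find $j_{aa}$ we shifted $\tau$ to remove $\bw_a$, and used $\int d\tau\,(1+\tau^2)^{-2}\ln(1+\tau^2)=\frac\pi2(2\ln2-1)$. The identity $\langle h_a^{-3}\rangle=(\det H_a)^{-1/2}=z_a^{-4}$ now gives (\ref{J}).

\section{The Lorentz-invariant limit}
\label{appB}

For a single cone, covariance leaves two ambiguities in the scheme that matter here. One is a multiple of $\delta(x)$ in $[(D^0)^2]$. It is fixed by (\ref{J}), which is the $\overline{\rm MS}$ value. The other is a multiple of $\Box\delta(x)$ in $[(D^0)^3]$. It is a field rescaling of order $g^4$, and first affects the pressure at order $g^6$.

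Set $\Delta_a=\eta$, so that $f_a=\sigma_{ab}=\alpha_a=1$ and $j_{ab}=0$. The integral $\int d\tau\,(3\tau^2-1)(1+\tau^2)^{-3}$ vanishes, and with an extra factor $\ln(1+\tau^2)$ it equals $\pi/4$. Hence $k_{ab}=1/(23040\pi^2)$.

The brackets in (\ref{calS}) and (\ref{calB}) become $\sum_{n\ge1}6n\,e^{-2ny}$ and $\sum_{n\ge1}(2+10n^2)e^{-2ny}$. Their finite parts are the constant terms at $\epsilon=0$ of
\begin{equation}
6\cdot2^{-\epsilon}\,\Gamma(\epsilon)\,\zeta(\epsilon-1)\qquad{\rm and}\qquad
2^{1-\epsilon}\,\Gamma(\epsilon-1)\left[2\zeta(\epsilon-1)+10\zeta(\epsilon-3)\right].
\end{equation}
With $Z_n=\zeta'(-n)/\zeta(-n)$, these are
\begin{equation}
{\cal S}(1)=\tfrac12(\gamma+\ln2-Z_1),\qquad
{\cal B}(1,1)=\tfrac16(1-\gamma-\ln2+2Z_1-Z_3).
\end{equation}
Also $s(1)=-\frac12$ and $b(1,1)=\frac16$. Writing $L=\ln(\mu/4\pi T)$, we obtain
\begin{equation}
S_{ab}=-\frac{T^2}{32\pi^2}(L+Z_1),\qquad
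B_{ab}=\frac{T^4}{192\pi^2}\left(L+\frac{31}{30}+2Z_1-Z_3\right).
\label{SBLI}
\end{equation}
In the massless $O(N)$ model, $\lambda_{ab}=g^2/3$ and $M^2=(N+2)g^2T^2/72$. Equations (\ref{P4})--(\ref{P6}) reduce to
\begin{align}
P_4&=\frac{N(N+2)g^4T^4}{10368(4\pi)^2}\left[(N+8)L+(N+2)(\gamma-6)+\tfrac{31}5+12Z_1-6Z_3\right],\\
P_5&=\frac{N(N+2)g^4T^3M}{432(4\pi)^3}\left[12\ln\frac M{\pi T}-(N+8)L-(N+2)\gamma+\tfrac32N-9+6Z_1\right],\\
P_6'&=\frac{N(N+2)g^6T^4}{5184(4\pi)^4}\left[(N+8)\pi^2-12(N+2)\right].
\end{align}
These agree with eqs.~(4.7) and (4.8) of Ref.~\cite{Gynther}, and with the coefficient of $\ln g$ in its eq.~(4.9).

\section{Positivity of the light-cone term}
\label{appC}

Write $U_a=\pi^2z_a^2q_a/180$, so that $q_a$ is the bracket in (\ref{W}). Let $Q_\xi=\xi Q_a+\bar\xi Q_b$. Introducing a Feynman parameter in (\ref{Edef}) gives
\begin{equation}
{\cal E}_{ab}=-\frac1{\pi^2}\oint\left(\frac{q_a}{Q_aQ_b^2}+\frac{q_b}{Q_a^2Q_b}\right)
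=-\frac2{\pi^2}\int_0^1d\xi\oint\frac{\bar\xi q_a+\xi q_b}{Q_\xi^3}.
\label{C1}
\end{equation}
Completing the square, we have
\begin{equation}
Q_\xi=\tau'^2+\bx^TH_\xi\bx,\qquad \tau'=\tau+i\bw_\xi\cdot\bx,\qquad \bw_\xi=\xi\bw_a+\bar\xi\bw_b .
\end{equation}
The matrix $H_\xi$ is positive definite, because
\begin{equation}
H_\xi-\bw_\xi\bw_\xi^T=\xi(H_a-\bw_a\bw_a^T)+\bar\xi(H_b-\bw_b\bw_b^T)>0 .
\end{equation}
This inequality also allows us to shift the contour so that $\tau'$ is real. With $\Phi=(\det H_\xi)^{-1/2}$, the nonzero integrals are
\begin{equation}
\oint\frac{\tau'^2}{Q_\xi^3}=\frac{\pi^2}2\,\Phi,\qquad
\oint\frac{x^ix^j}{Q_\xi^3}=\frac{\pi^2}2\,\Phi\,(H_\xi^{-1})^{ij}.
\end{equation}
Since $\tau+i\bw_a\cdot\bx=\tau'+i\bar\xi\,\bw\cdot\bx$ and $\tau+i\bw_b\cdot\bx=\tau'-i\xi\,\bw\cdot\bx$, eq.~(\ref{C1}) becomes
\begin{equation}
{\cal E}_{ab}=\int_0^1d\xi\,\Phi\left\{3(\xi^3+\bar\xi^3)\chi+\tr\!\left[(\bar\xi H_a+\xi H_b)H_\xi^{-1}\right]-3\right\}.
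\end{equation}
Let a dot denote $d/d\xi$. From (\ref{Hxi}),
\begin{equation}
\bar\xi H_a+\xi H_b=H_\xi+(1-2\xi)\dot H_\xi+(1-3\xi\bar\xi)\,\bw\bw^T .
\end{equation}
Moreover $\xi^3+\bar\xi^3=1-3\xi\bar\xi$ and $\Phi\tr X=-2\dot\Phi$. Therefore
\begin{equation}
{\cal E}_{ab}=\int_0^1d\xi\left[4(1-3\xi\bar\xi)\chi\,\Phi-2(1-2\xi)\dot\Phi\right]
=\int_0^1d\xi\left[4(1-3\xi\bar\xi)\chi\,\Phi+2\xi\bar\xi\,\ddot\Phi\right],
\end{equation}
where we integrated by parts, using that $\xi\bar\xi$ vanishes at both ends. Finally, $\ddot H_\xi=2\bw\bw^T$ gives
\begin{equation}
\ddot\Phi=\Phi\left[\tfrac14(\tr X)^2+\tfrac12\tr X^2-\chi\right].
\end{equation}
Substituting this in the previous equation yields (\ref{E}).

\end{document}
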